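# Greedy Edge Addition for Effective Resistance and Algebraic Connectivity via Steepest Descent in a 1-Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider adding $k$ edges to a graph on $n$ vertices to make it as well connected as possible. We express the greedy choice of an edge as steepest descent in a weighted 1-norm, and show that the standard greedy algorithm obtains a constant fraction of the optimal decrease in total effective resistance. This objective is not submodular, and earlier guarantees deteriorate with $n$. We then consider maximizing the algebraic connectivity, where the known approximation ratio with $O(k)$ edges can be polynomial in $n$. We give a greedy rule that adds at most $(1+\epsilon)k$ unweighted edges and reaches an $\Omega(\epsilon^3)$ fraction of the optimum for $k$ edges. For small $\epsilon$, a constant-factor loss is unavoidable unless P $=$ NP.

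## 1 Introduction

Many network design problems ask for a few new edges that improve a spectral measure of connectivity. Greedy methods are popular for these problems because each edge is a rank-one update of the Laplacian. They perform well empirically, but it has been unclear whether they admit guarantees that do not depend on the graph.

**Minimizing effective resistance**: choosing $k$ new edges to minimize the sum of all effective resistances, also called the Kirchhoff index, is NP-hard [Kooij and Achterberg, 2023]. The greedy algorithm is used for this problem in network robustness [Predari et al., 2023] and for rewiring graph neural networks [Black et al., 2023]. Summers et al. [2015] stated a $1-1/e$ guarantee based on submodularity, but the decrease in this objective turned out not to be submodular. Later guarantees use the submodularity ratio and depend on the spectrum of the graph [Summers and Kamgarpour, 2019; Zhou et al., 2025]. Achterberg and Kooij [2025] show that this ratio can tend to zero. To our knowledge, it has remained open whether the greedy algorithm achieves any constant factor.

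**Maximizing algebraic connectivity**: Ghosh and Boyd [2006] posed the problem of adding $k$ edges to maximize the second Laplacian eigenvalue $\lambda_2$, and proposed a greedy heuristic. Mosk-Aoyama [2008] proved NP-hardness for the version in which any missing edge may be added, which is the version we study. If $\lambda^*$ is the optimum and $\Delta$ bounds the degrees, Kolla et al. [2010] reach $\Omega((\lambda^*)^2/\Delta)$ with $O(k)$ weighted edges, and they obtain a constant factor when $k\ge n$. Manghiuc et al. [2020] give a faster algorithm with a similar quadratic loss. Both works also allow a restricted list of candidate edges. We know of no constant-factor guarantee for general $k$, even with $O(k)$ edges.

**Greedy 2-coordinate updates**: Ramesh et al. [2023] show that, under a summation constraint, greedily updating two coordinates is the same as steepest descent over all coordinates in the 1-norm. A single sparse step can thus be compared with an arbitrary dense direction. A Polyak-Łojasiewicz (PL) inequality in the 1-norm then gives a rate with no explicit dependence on the dimension.

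**Our contributions**: the current through a new edge is a 2-coordinate vector that sums to zero, so edge addition can be written in a similar form. Using Schur complements and Foster's theorem, we prove that a PL inequality holds in a suitable 1-norm with constant $1/(2k-1)$ on every graph. This shows that the standard greedy algorithm, with exactly $k$ edges, gets a constant fraction of the optimal decrease in resistance. Next, we combine the same inequality with a barrier function to approximate the algebraic connectivity within a constant factor using $(1+\epsilon)k$ edges. Finally, we show that this factor cannot be taken arbitrarily close to one. With exactly $k$ edges our ratio for algebraic connectivity is $O(k^3)$, which is independent of the graph but is not constant.

## 2 Greedy Edge Addition for Effective Resistance

Let $b_{ij}=e_i-e_j$ and $\Pi=I-11^T/n$. For a multiset $H$ of vertex pairs, let $L_H=\sum_{ij\in H}b_{ij}b_{ij}^T$. Until Section 4, the input graph may have non-negative weights, and new edges have unit weight and may be parallel to other edges.

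Given the Laplacian $L$ of a connected graph, we first consider the problem
$$
f^*=\min_{|H|\le k}f(L+L_H),\qquad f(M)=\operatorname{tr}(Q^TM^\dagger Q),\tag{1}
$$
where $Q\in\mathbb R^{n\times q}$ satisfies $Q^T1=0$. The effective resistances of a connected graph with Laplacian $M$ are $R_{ij}=b_{ij}^TM^\dagger b_{ij}$. The choice $Q=\sqrt n\,\Pi$ gives $f=\sum_{i<j}R_{ij}$, and other choices give any non-negative combination of resistances.

Writing $P=M^\dagger Q$, the Sherman-Morrison formula gives
$$
f(M)-f(M+b_{ij}b_{ij}^T)=\frac{\|P^Tb_{ij}\|^2}{1+R_{ij}}.\tag{2}
$$
The greedy algorithm starts at $L^0=L$. It obtains $L^{t+1}$ by adding a pair that maximizes (2) at $M=L^t$.

### 2.1 Connections between Greedy Edge Addition and the 1-Norm

Fix the Laplacian $M$ of a connected weighted graph and a positive semidefinite $n\times n$ matrix $K$. We take $K=0$ for problem (1), and use a non-zero $K$ in Section 3. Define
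$$
\ell_{ij}=\sqrt{1+R_{ij}+b_{ij}^TKb_{ij}},\qquad \gamma=\max_{i\ne j}\frac{\|P^Tb_{ij}\|^2}{\ell_{ij}^2}.
$$
For $D\in\mathbb R^{n\times q}$ with $D^T1=0$, define the weighted 1-norm
$$
\|D\|_1=\min\Big\{\sum_{i<j}\ell_{ij}\|y_{ij}\|\ :\ D=\sum_{i<j}b_{ij}y_{ij}^T\Big\}.
$$
If $q=1$ and the lengths are all equal, this is a multiple of the usual 1-norm. The next lemma adapts the steepest descent lemma of Ramesh et al. [2023] to this norm.

**Lemma 2.1.** *For every $\alpha>0$,*
$$
\min_{D^T1=0}\Big\{-2\langle P,D\rangle+\frac1\alpha\|D\|_1^2\Big\}=-\alpha\gamma,
$$
*and some minimizer has at most two non-zero rows.*

*Proof.* Any representation of $D$ gives $\langle P,D\rangle=\sum\langle P^Tb_{ij},y_{ij}\rangle\le\sqrt\gamma\sum\ell_{ij}\|y_{ij}\|$. Thus $\langle P,D\rangle\le\sqrt\gamma\,\|D\|_1$, and the objective is at least $-\alpha\gamma$. For a pair attaining $\gamma$, take $D=\alpha\, b_{ij}b_{ij}^TP/\ell_{ij}^2$. Then $\langle P,D\rangle=\alpha\gamma$ and $\|D\|_1\le\alpha\sqrt\gamma$, so the bound is attained. ∎

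### 2.2 PL Inequality in the 1-Norm

Let $H$ consist of $k\ge1$ pairs, and write $L_H=BB^T$, where the columns of $B$ are their vectors $b_{ij}$. The Woodbury identity on $1^\perp$ gives
$$
\begin{aligned}
f(M)-f(M+L_H)&=\operatorname{tr}\big(P^TB(I+B^TM^\dagger B)^{-1}B^TP\big)\\
&=\max_{Y\in\mathbb R^{k\times q}}\{2\langle P,BY\rangle-\mathcal E(Y)\},
\end{aligned}\tag{3}
$$
where $\mathcal E(Y)=\operatorname{tr}\big(Y^T(I+B^TM^\dagger B)Y\big)$. In other words, $H$ moves along a direction $BY$ involving many coordinates, and pays the energy $\mathcal E(Y)$. Our main estimate, proved in Appendix A, compares this energy with the 1-norm.

**Lemma 2.2.** *For every $Y$, we have $\|BY\|_1^2\le\big(2k-1+\operatorname{tr}(KM)\big)\,\mathcal E(Y)$.*

This gives a PL inequality with no assumption on the graph.

**Lemma 2.3.** *For every multiset $H$ of at most $k$ pairs,*
$$
\gamma\ \ge\ \frac{f(M)-f(M+L_H)}{2k-1+\operatorname{tr}(KM)}.
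$$

*Proof.* The claim is trivial for empty $H$, and the denominator increases with $k$, so assume $|H|=k$. With $\alpha=2k-1+\operatorname{tr}(KM)$,
$$
\begin{aligned}
f(M)-f(M+L_H)&\le\max_Y\Big\{2\langle P,BY\rangle-\frac1\alpha\|BY\|_1^2\Big\}&&\text{((3) and Lemma 2.2)}\\
&\le\max_{D^T1=0}\Big\{2\langle P,D\rangle-\frac1\alpha\|D\|_1^2\Big\}&&(B^T1=0)\\
&=\alpha\gamma&&\text{(Lemma 2.1).}\qquad∎
\end{aligned}
$$

### 2.3 Convergence Rate of Greedy Edge Addition

**Theorem 2.4.** *The greedy iterates for problem (1) satisfy*
$$
f(L^t)-f^*\le\Big(1-\frac1{2k-1}\Big)^t\big(f(L)-f^*\big).
$$
*In particular, $f(L)-f(L^k)\ge(1-e^{-1/2})(f(L)-f^*)$.*

*Proof.* Let $H$ be optimal. Since $L^t\succeq L$, we have $f(L^t+L_H)\le f^*$. Equation (2) and Lemma 2.3, with $M=L^t$ and $K=0$, give
$$
f(L^{t+1})=f(L^t)-\gamma\le f(L^t)-\frac{f(L^t)-f^*}{2k-1}.
$$
Subtract $f^*$ and use induction on $t$. The last claim follows from $k/(2k-1)\ge1/2$. ∎

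### 2.4 Comparison to Submodularity-Based Analyses

An analysis through the submodularity ratio compares the gain of $H$ with the individual gains of the edges of $H$. The examples of Achterberg and Kooij [2025] show that this comparison can lose an unbounded factor.

The 1-norm instead lets us represent $BY$ with any pairs. The proof of Lemma 2.2 uses all pairs of endpoints of $H$, including pairs that are not edges of $H$. The greedy rule examines these pairs too, so it does at least as well as their weighted average.

## 3 Greedy Edge Addition for Algebraic Connectivity

We now let $L$ be any Laplacian, possibly of a disconnected graph. Its eigenvalues are $0=\lambda_1(L)\le\dots\le\lambda_n(L)$, and we set $\lambda_j(L)=\infty$ for $j>n$. We compete with an arbitrary multiset $H$ of at most $k$ pairs, and write $\lambda^*=\lambda_2(L+L_H)$. Since $L_H$ has rank at most $k$, interlacing gives
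$$
\lambda^*\le\lambda_{k+2}(L).\tag{4}
$$

### 3.1 Barrier Rule: Steepest Descent on the Low Eigenspace

The heuristic of Ghosh and Boyd [2006] maximizes $(v_i-v_j)^2$ for an eigenvector $v$ of $\lambda_2$. It considers a single eigenvector and ignores resistances. We instead use the barrier function of Batson et al. [2012], restricted to the low eigenspace as in Kolla et al. [2010]. Because of Lemma 2.3, we need neither a semidefinite relaxation nor a second barrier.

**Algorithm 1** (barrier rule). The input is $L$, a number $\lambda>0$, and integers $k,r,m$ with $1\le r\le k$ and $r\le m\le2k$.

1. Set
$$
\eta=\frac{m+1-r}{12m},\qquad\phi=\frac k\eta,\qquad\delta=\frac{1-6\eta}{\phi},\qquad u_t=1+\frac r\phi-t\delta .
$$
2. Let the columns of $U$ be an orthonormal basis for the span of the eigenvectors of $L$ in $1^\perp$ with eigenvalue below $\lambda$. If there are none, return $L$. Otherwise set $L^0=L$.
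3. For $t=0,\dots,m-1$, compute
$$
M_t=L^t+\lambda\Pi,\qquad C_t=\lambda U^TM_t^\dagger U,\qquad A=(u_{t+1}I-C_t)^{-1},\qquad g_{ij}=\sqrt\lambda\,U^TM_t^\dagger b_{ij},
$$
and obtain $L^{t+1}$ by adding a pair that maximizes
$$
\frac{\|Ag_{ij}\|^2}{1+b_{ij}^TM_t^\dagger b_{ij}+g_{ij}^TAg_{ij}}.\tag{5}
$$
4. Return $L^m$.

The matrix $\lambda\Pi$ is the Laplacian of the complete graph with weights $\lambda/n$. Thus $M_t$ is the Laplacian of a connected weighted graph, and Section 2 applies to it.

### 3.2 Approximation Guarantee of the Barrier Rule

**Theorem 3.1.** *If $0<\lambda\le\min\{\eta\lambda^*,\lambda_{r+2}(L)\}$, then Algorithm 1 is well defined and its output has algebraic connectivity at least*
$$
\frac{\eta\,(m+1-r)}{4k}\,\lambda .
$$

*Proof.* We have $0<\eta\le1/12$. If $U$ is empty then $\lambda_2(L)\ge\lambda$, which suffices. Otherwise $U$ has at most $r$ columns. Since $M_t\succeq\lambda\Pi$, we have $0\preceq C_t\preceq I$. We show by induction that, for $0\le t\le m$,
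$$
u_tI\succ C_t\qquad\text{and}\qquad\operatorname{tr}(u_tI-C_t)^{-1}\le\phi.\tag{6}
$$
This holds at $t=0$ because $u_0I-C_0\succeq(r/\phi)I$.

Suppose (6) holds at some $t<m$. Then $u_tI-C_t\succeq I/\phi\succ\delta I$, so $A$ is positive definite. Adding the pair $ij$ gives
$$
C_{t+1}=C_t-\frac{g_{ij}g_{ij}^T}{1+b_{ij}^TM_t^\dagger b_{ij}},
$$
so $u_{t+1}I\succ C_{t+1}$. A second use of Sherman-Morrison gives
$$
\operatorname{tr}(u_{t+1}I-C_{t+1})^{-1}=\operatorname{tr}A-\gamma,\tag{7}
$$
where $\gamma\ge0$ is the maximum of (5). If $\operatorname{tr}A\le\phi$ the induction step is complete, so assume $\operatorname{tr}A>\phi=k/\eta$.

*Progress of the greedy pair.* We apply Lemma 2.3 with
$$
M=M_t,\qquad Q=\sqrt\lambda\,UA,\qquad K=\lambda M_t^\dagger UAU^TM_t^\dagger .
$$
Then $P^Tb_{ij}=Ag_{ij}$ and $b_{ij}^TKb_{ij}=g_{ij}^TAg_{ij}$, so the lemma bounds the same $\gamma$. Its denominator satisfies
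$$
2k-1+\operatorname{tr}(KM_t)=2k-1+\operatorname{tr}(AC_t)\le(1+2\eta)\operatorname{tr}A .
$$
For the numerator, Cauchy-Schwarz gives $\operatorname{tr}A^2\ge(\operatorname{tr}A)^2/k\ge(\operatorname{tr}A)/\eta$. We also have $u_{t+1}\ge1-m/\phi\ge1-2\eta$. Using $C_t=u_{t+1}I-A^{-1}$,
$$
f(M_t)=\operatorname{tr}(A^2C_t)=u_{t+1}\operatorname{tr}A^2-\operatorname{tr}A\ge(1-3\eta)\operatorname{tr}A^2 .
$$
Since $M_t+L_H\succeq\lambda^*\Pi$,
$$
f(M_t+L_H)\le\frac{\lambda}{\lambda^*}\operatorname{tr}A^2\le\eta\operatorname{tr}A^2 .
$$
Therefore
$$
\gamma\ge\frac{1-4\eta}{1+2\eta}\cdot\frac{\operatorname{tr}A^2}{\operatorname{tr}A}\ge(1-6\eta)\frac{\operatorname{tr}A^2}{\operatorname{tr}A}.\tag{8}
$$

*Cost of moving the barrier.* Let $a_i$ be the eigenvalues of $A$, and let $\theta_i=1/(1+\delta a_i)$. The eigenvalues of $(u_tI-C_t)^{-1}$ are $a_i\theta_i$. Because $\theta_i$ decreases with $a_i$, we have $\sum_{i,j}a_ia_j(a_i-a_j)(\theta_i-\theta_j)\le0$. Expanding this gives
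$$
\Big(\sum_i a_i^2\theta_i\Big)\operatorname{tr}A\le\Big(\sum_i a_i\theta_i\Big)\operatorname{tr}A^2\le\phi\operatorname{tr}A^2 .
$$
Since $\delta\phi=1-6\eta$, inequality (8) now yields
$$
\operatorname{tr}A-\operatorname{tr}(u_tI-C_t)^{-1}=\delta\sum_ia_i^2\theta_i\le\delta\phi\,\frac{\operatorname{tr}A^2}{\operatorname{tr}A}\le\gamma .
$$
Together with (7), this proves (6) at $t+1$.

*The final eigenvalue.* By (6),
$$
C_m\preceq\Big(u_m-\frac1\phi\Big)I=(1-\sigma)I,\qquad\sigma=\frac{m+1-r-6\eta m}{\phi}=\frac{\eta(m+1-r)}{2k}.
$$
The columns of $U$ lie in the range of $M_m$, so this is equivalent to
$$
\lambda UU^T\preceq(1-\sigma)(L^m+\lambda\Pi).
$$
The choice of $U$ gives $\lambda(\Pi-UU^T)\preceq L\preceq L^m$. Adding these two inequalities gives $\sigma\lambda\Pi\preceq(2-\sigma)L^m$, and hence $\lambda_2(L^m)\ge\sigma\lambda/2$. ∎

By (4), the condition involving $\lambda_{r+2}(L)$ is automatic when $r=k$. Take $r=k$ and $m=k+\lfloor\epsilon k\rfloor$ with $0\le\epsilon\le1$, and let $\bar\epsilon=\max\{\epsilon,1/k\}$. Then $m+1-r\ge\bar\epsilon k$ and $\eta\ge\bar\epsilon/24$. Every $\lambda\in[\eta\lambda^*/2,\eta\lambda^*]$ therefore gives algebraic connectivity at least
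$$
\bar\epsilon^{\,3}\lambda^*/4608.\tag{9}
$$

For comparison, the guarantee of Kolla et al. [2010] is a fraction of order $\lambda^*/\Delta$ of the optimum. On a path, (4) shows that this fraction is $O(k^2/n^2)$, whereas (9) does not depend on the graph.

## 4 Greedy Edge Addition without Parallel Edges

Both problems are usually stated for a simple unweighted graph that must remain simple. In this section, $f^*$ and $\lambda^*$ are the optima over sets of at most $k$ missing edges. The standard greedy algorithm for (1) maximizes (2) over missing edges only, and does nothing once the graph is complete.

**Theorem 4.1.** *On a connected simple graph, the standard greedy algorithm satisfies*
$$
f(L^t)-f^*\le\Big(1-\frac1{12(2k-1)}\Big)^t\big(f(L)-f^*\big).
$$
*In particular, $f(L)-f(L^k)\ge(1-e^{-1/24})(f(L)-f^*)$.*

*Proof.* Let $H$ contain the edges of an optimal solution that are still missing at iteration $t$, so that $f(L^t+L_H)\le f^*$. If $H$ is empty, the bound holds from then on. Otherwise let $\gamma'$ be the maximum of (2) over missing edges. As in Theorem 2.4, it suffices to show
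$$
f(L^t)-f(L^t+L_H)\le12(2k-1)\gamma'.
$$
We use that effective resistance is a metric and is at most the graph distance.

If the current graph has diameter at most 3, then all $R_{ij}\le3$. By (3), the left side is at most $\sum_{ij\in H}\|P^Tb_{ij}\|^2\le4k\gamma'$.

Otherwise, every edge $ij$ has a vertex $c$ at distance exactly 2 from the set $\{i,j\}$, say at distance 2 from $i$. Both $ci$ and $cj$ are missing, with $R_{ci}\le2$ and $R_{cj}\le2+R_{ij}$. Hence
$$
\|P^Tb_{ij}\|^2\le2\|P^Tb_{ci}\|^2+2\|P^Tb_{cj}\|^2\le2\gamma'(6+R_{ij})\le12\gamma'(1+R_{ij}).
$$
The maximum over all pairs thus satisfies $\gamma\le12\gamma'$, and Lemma 2.3 finishes the proof. ∎

For algebraic connectivity, we remove the parallel edges after running Algorithm 1. The following lemma is proved in Appendix B.

**Lemma 4.2.** *Given a simple graph with Laplacian $L$ and a multiset $F$ of $m$ pairs, we can find in polynomial time at most $m$ missing edges whose addition gives algebraic connectivity at least $\min\{n,\lambda_2(L+L_F)\}/356$.*

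In the next result we count arithmetic operations and treat symmetric eigendecompositions as exact.

**Theorem 4.3.** *Given a simple graph, an integer $1\le k\le\binom n2$, and $\epsilon\in[0,1]$, we can find in deterministic polynomial time at most $(1+\epsilon)k$ missing edges whose addition gives algebraic connectivity at least*
$$
c\,\max\{\epsilon,1/k\}^3\,\lambda^*,
$$
*where $c>0$ is an absolute constant.*

*Proof.* Assume $\lambda^*>0$. Every connected simple graph has $n^{-2}\le\lambda_2\le n$. Take $r$ and $m$ as in (9), and run Algorithm 1 with $\lambda=\eta n2^{-j}$ for $j=0,\dots,\lceil3\log_2n\rceil$. Discard any run in which $u_{t+1}I-C_t$ fails to be positive definite. One of these values lies in $[\eta\lambda^*/2,\eta\lambda^*]$, so the best run achieves (9). The quantity (9) is at most $n$, so Lemma 4.2 gives the claim with $c=1/(4608\cdot356)$. ∎

Some constant loss is necessary even with the extra edges, as we show in Appendix C.

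**Proposition 4.4.** *There is an $\epsilon_0>0$ such that, unless P $=$ NP, no polynomial-time algorithm always reaches algebraic connectivity $(1-\epsilon_0/4)\lambda^*$ with at most $(1+\epsilon_0)k$ new edges.*

## 5 Discussion

Greedy edge addition obtains a constant fraction of the optimal decrease in effective resistance, although the submodularity ratio can be arbitrarily small. The same PL inequality shows that, for each small fixed $\epsilon>0$, the best polynomial-time approximation ratio for algebraic connectivity with $(1+\epsilon)k$ edges is a constant larger than one, assuming P $\ne$ NP. We have not optimized the constants.

Two questions remain. First, we do not obtain a constant factor for algebraic connectivity with exactly $k$ edges on all graphs. Theorem 3.1 with $m=k$ does give one whenever $\lambda_{\lceil k/2\rceil+2}(L)=\Omega(\lambda^*)$. Second, our analysis needs every missing edge to be available, so it does not cover restricted candidate lists.

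## A Relating the 1-Norm to Electrical Energy (Lemma 2.2)

We use two standard facts about connected weighted graphs.

**Schur complements** [see Dörfler and Bullo, 2013]. Let $S$ be the Schur complement of a Laplacian $\hat M$ onto a set $T$ of at least two vertices. Then $S$ is the Laplacian of a connected weighted graph on $T$. The value $z^TSz$ is the minimum of $\hat z^T\hat M\hat z$ over extensions $\hat z$ of $z$. If $d$ is supported on $T$ and sums to zero, then $d^TS^\dagger d=d^T\hat M^\dagger d$.

**Foster's theorem** [Foster, 1949]. If a graph on $T$ has edge weights $\omega_{ab}$ and effective resistances $R_{ab}$, then $\sum_{a<b}\omega_{ab}R_{ab}=|T|-1$.

*Proof of Lemma 2.2.* For each of the $2k$ edge ends of $H$, attach a new leaf $a$ to the corresponding vertex $v(a)$ of $M$ by an edge of weight 2. The edges of $H$ themselves are not added. Let $T$ be the set of new leaves. Let $S$ be the Schur complement of this graph onto $T$, with weights $\omega_{ab}\ge0$.

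When a zero-sum current $d$ is injected at the leaves, the edge at leaf $a$ must carry $d_a$. Thus
$$
d^TS^\dagger d=\tfrac12\|d\|^2+\bar d^{\,T}M^\dagger\bar d,\qquad\text{where }\bar d=\sum_{a\in T}d_ae_{v(a)}.\tag{10}
$$

**Bounding the total squared length.** Write $\beta_{ab}=e_{v(a)}-e_{v(b)}$, and set $R_{ii}=0$ and $\ell_{ii}=1$. By (10), the resistance between distinct leaves $a$ and $b$ is $1+R_{v(a)v(b)}$. Foster's theorem gives
$$
\sum_{a<b}\omega_{ab}\big(1+R_{v(a)v(b)}\big)=2k-1 .
$$
Given $x\in\mathbb R^n$, assign the value $x_{v(a)}$ to each leaf $a$ and extend by $x$. This extension has energy $x^TMx$, so $\sum_{a<b}\omega_{ab}\beta_{ab}\beta_{ab}^T\preceq M$. Taking the inner product with $K$ and adding the previous identity gives
$$
\sum_{a<b}\omega_{ab}\,\ell_{v(a)v(b)}^2\le2k-1+\operatorname{tr}(KM).\tag{11}
$$

**Representing $BY$ by pairs.** For each edge $e$ of $H$, place row $e$ of $Y$ and its negative on the two leaves of $e$, with the signs of column $e$ of $B$. This defines $\hat D\in\mathbb R^{T\times q}$ with zero column sums. Let $Z=S^\dagger\hat D$, with rows $z_a^T$. Applying (10) to each column gives
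$$
\sum_{a<b}\omega_{ab}\|z_a-z_b\|^2=\operatorname{tr}(\hat D^TS^\dagger\hat D)=\mathcal E(Y).\tag{12}
$$
We also have $\hat D=SZ=\sum_{a<b}\omega_{ab}(e_a-e_b)(z_a-z_b)^T$. The linear map $e_a\mapsto e_{v(a)}$ turns this identity into
$$
BY=\sum_{a<b}\omega_{ab}\,\beta_{ab}(z_a-z_b)^T .
$$
Therefore $\|BY\|_1\le\sum_{a<b}\omega_{ab}\,\ell_{v(a)v(b)}\|z_a-z_b\|$. The lemma follows from Cauchy-Schwarz, (11), and (12). ∎

## B Removing Parallel Edges (Lemma 4.2)

Let $\mu=\min\{n,\lambda_2(L+L_F)\}$, and let $m_e\ge1$ be the multiplicity of a pair $e$ in $F$. Let $F'$ contain $\lfloor m_e/8\rfloor$ copies of each such pair, and let $s=|F'|$. We build a simple graph with Laplacian $L'$ that contains the input graph and every pair of $F$. Since $m_e\le7+8\lfloor m_e/8\rfloor$, any such graph satisfies
$$
L+L_F\preceq8L'+8L_{F'}.\tag{13}
$$
After including these pairs, at least $\sum_e(m_e-1)\ge7s$ edges of the budget remain. Below, joining two vertices means adding their edge if they are distinct and not yet adjacent.

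**Case $s\le n-2$.** Give each pair $ab$ of $F'$, counted with multiplicity, its own vertex $c\notin\{a,b\}$, and join $c$ to $a$ and $b$. This uses at most $2s$ edges. An edge lies on at most two of the resulting paths, since one of its ends is the middle vertex of the path. Using $(x_a-x_b)^2\le2(x_a-x_c)^2+2(x_c-x_b)^2$, we get $L_{F'}\preceq4L'$. By (13), $\lambda_2(L')\ge\mu/40$.

**Case $s\ge n-1$.** Let $d_a$ be the degree of $a$ in $F'$, and let $h=\min\{n,\lceil2s/n\rceil\}$. Let $W$ contain the $h$ vertices of largest degree, and join each of them to every vertex. This uses at most $h(n-1)\le3s$ edges. If $h=n$, the graph is complete and $\lambda_2(L')=n\ge\mu$.

Otherwise every $a\notin W$ has $d_a\le2s/h\le n$. Form a list in which each $a\notin W$ appears $d_a$ times consecutively. Assign the targets $1,\dots,n,1,\dots$ cyclically to the entries, and join each entry to its target. This uses at most $2s$ further edges. Each vertex is a target at most $h$ times. The targets of a given $a$ are distinct, so each edge is used at most twice.

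Take $x\perp1$ and let $E=x^TL'x$. Let $x_W$ agree with $x$ on $W$ and vanish elsewhere. The edges at $W$ give
$$
n\|x_W\|^2+h\|x\|^2=\sum_{a\in W}\sum_{v=1}^n(x_a-x_v)^2\le2E .
$$
Summing $x_a^2\le2(x_a-x_c)^2+2x_c^2$ over the entries $a$ and their targets $c$ gives
$$
\sum_{a\notin W}d_ax_a^2\le4E+2h\|x\|^2\le8E .
$$
Let $y=x-x_W$. Since $L'\preceq nI$,
$$
y^TL'y\le2E+2n\|x_W\|^2\le6E,\qquad y^TL_{F'}y\le2\sum_{a\notin W}d_ax_a^2\le16E .
$$
By (13), $\mu\|\Pi y\|^2\le176E$. Finally, $x=\Pi y+\Pi x_W$ and $\mu\le n$, so
$$
\mu\|x\|^2\le352E+2n\|x_W\|^2\le356E.\qquad∎
$$

## C Hardness of Approximation (Proposition 4.4)

We use the following gap form of the hardness of vertex cover [Alimonti and Kann, 2000; Chlebík and Chlebíková, 2006]. For some $\epsilon_0\in(0,1)$, given a cubic graph $\Gamma$ on $N$ vertices and an integer $k$, it is NP-hard to distinguish whether the smallest vertex cover has size at most $k$ or at least $(1+2\epsilon_0)k$. We may assume $N/2\le k\le N$. Asymptotic notation below refers to $N\to\infty$.

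Set $\rho=N^2$, $p=N^3$, and $w=N^{13}$. Attach $w-1$ leaves to each vertex of $\Gamma$, forming $N$ stars. Replace each edge of $\Gamma$ by $p$ internally disjoint paths of length $p\rho$, which together have conductance $1/\rho$. Add a disjoint clique $V_0$ on $N^2w$ vertices. The result is a simple graph of polynomial size.

**A small cover exists.** Join each vertex of a cover $C$ with $|C|\le k$ to a vertex of $V_0$. Take any vector $x$, shift it to have mean zero on $V_0$, and let $E$ be its Laplacian energy. Then $\|x_{V_0}\|^2\le E$, so $|x_v|\le2\sqrt E$ for $v\in C$. All three neighbours in $\Gamma$ of a vertex outside $C$ lie in $C$, so the triangle inequality gives
$$
\Big(3\sum_{v\in\Gamma\setminus C}x_v^2\Big)^{1/2}\le\sqrt{\rho E}+\sqrt{12NE}.
$$
Thus $\sum_{v\in\Gamma}x_v^2\le(1+o(1))\rho E/3$.

The squared differences between leaves and their centres sum to at most $E$, so the stars contribute at most $(1+o(1))w\rho E/3$ to $\|x\|^2$. There are $O(Np^2\rho)$ path vertices, each within distance $p\rho+1$ of $V_0$. They contribute $O(Np^3\rho^2)E=o(w\rho)E$. Hence
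$$
\lambda^*\ge\frac{3-o(1)}{w\rho}.
$$

**Every cover is large.** Let $F$ be any set of at most $(1+\epsilon_0)k\le2N$ new edges. On each path, choose a longest subpath with no endpoint of $F$ in its interior. This is the whole path for all but at most $4N$ paths, and it always has length at least $p\rho/(4N+1)$.

Deleting the edges and interior vertices of these subpaths splits the original graph into $V_0$ and one piece for each vertex of $\Gamma$. The edges of $F$ connect at most $|F|$ of these pieces to $V_0$. Let $S$ be the set of vertices of $\Gamma$ whose pieces are not connected to $V_0$, and let $e(S)$ count the edges of $\Gamma$ inside $S$. The complement of $S$, together with one end of each such edge, is a cover. Therefore $e(S)\ge\epsilon_0k\ge\epsilon_0|S|/2$, and in particular $S$ is non-empty.

Let $x$ equal 1 on the pieces of $S$ and 0 on $V_0$ and the other pieces, and interpolate linearly along the deleted subpaths. The edges of $F$ have zero energy, so the total energy is at most
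$$
\frac{3|S|-2e(S)}{\rho}+\frac{4N(4N+1)}{p\rho}\le\frac{(3-\epsilon_0+o(1))|S|}{\rho}.
$$
The vector $x$ has at least $w|S|$ ones and $N^2w$ zeros, so $\|\Pi x\|^2\ge(1-1/N)w|S|$. The algebraic connectivity is therefore at most $(3-\epsilon_0+o(1))/(w\rho)$.

An algorithm as in the proposition would reach at least $(3-3\epsilon_0/4-o(1))/(w\rho)$ in the first case, and would thus distinguish the two cases. ∎
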